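\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\locd}{\mathbb{D}}
\newcommand{\loce}{\mathbb{E}}
\newcommand{\loch}{\mathbb{H}}
\newcommand{\locm}{\mathbb{M}}
\newcommand{\locn}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\calx}{\mathcal{X}}
\newcommand{\caly}{\mathcal{Y}}
\newcommand{\Part}{\mathsf{Part}}
\newcommand{\PGpd}{\mathsf{PGpd}}
\newcommand{\Orb}{\mathsf{Orb}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Ho}{\operatorname{Ho}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\pc}{^{\wedge}_p}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
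\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\numberwithin{equation}{section}

\title{A geometrization theorem for finite partial groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Chermak's finite partial groups are algebraic models for compact orbifolds. Inverting a natural class of equivalences turns the category of finite partial groups into the pointed homotopy category of compact connected orbifolds with boundary. As a consequence, the theorems of Evens--Venkov, Quillen, Dwyer--Zabrodsky and Mislin hold for every finite partial group.
\end{abstract}

\maketitle

Partial groups first appeared in Chermak's proof of the existence and uniqueness of centric linking systems \cite{Ch}. Broto and Gonzalez \cite{BG} described them as simplicial sets, so that each partial group $\locm$ has a classifying space $|\locm|$, and proved that they are closed under extensions. An extension of localities yields a new locality under suitable hypotheses \cite{Go}, but what the construction gives at first is only a finite partial group. For such an object we have no Sylow theorem and no transfer, and the methods that control the classifying spaces of finite groups and saturated fusion systems \cite{BLO} are not available. In this paper we determine the homotopy theory of all finite partial groups.

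To a finite partial group $\locm$ we attach an orbispace $\calo(\locm)$. Its points are probability measures on $\locm$ up to translation, and its isotropy groups are the subgroups of $\locm$. Call a homomorphism $\locm\to\locn$ a \emph{strong equivalence} if $\Map(BK,\locm)\to\Map(BK,\locn)$ is a weak equivalence for every finite group $K$. Our main result is that $\calo$ induces an equivalence of categories
\begin{equation}\label{main-eq}
\left\{\begin{array}{c}\text{finite partial groups, with}\\ \text{strong equivalences inverted}\end{array}\right\}
\;\simeq\;
\left\{\begin{array}{c}\text{compact connected orbifolds,}\\ \text{pointed maps up to homotopy}\end{array}\right\}
\end{equation}
(see Theorem~\ref{main}). Orbifolds are allowed to have boundary, and maps need not be injective on isotropy groups. In particular, the classifying spaces of finite partial groups are exactly the connected Borel constructions of smooth actions of compact Lie groups on compact manifolds with finite stabilizers (see Corollary~\ref{spaces}).

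The equivalence carries the main theorems on classifying spaces of finite groups over to arbitrary finite partial groups. The ring $H^*(\locm;R)$ is finitely generated over any commutative noetherian ring $R$. The ring $H^*(\locm;\F_p)$ is determined up to $F$-isomorphism by the elementary abelian subgroups, and its Krull dimension is the $p$-rank of $\locm$ (see Theorem~\ref{cohomology}). For each finite $p$-group $P$ we obtain
\begin{equation}\label{maps-eq}
|\Map(BP,\locm)|\pc\;\simeq\;\Map(BP,|\locm|\pc)
\end{equation}
(see Theorem~\ref{maps}), although $\locm$ is in general not a Kan complex. For the extension theory of \cite{BG}, it follows that the spectral sequence of an extension stops at a finite page, and that the non-abelian cohomology set $H^1(P;\locm)$ is the set of components of a space of homotopy fixed points (see Corollaries~\ref{stops} and~\ref{sections}).

We rely on the description of partial groups as symmetric sets, due to Hackney and Lynd \cite{HL}. The closest earlier result is the theorem of Hackney and Molinier \cite{HM} that a finite partial group has finite dimension as a symmetric set. That property alone does not imply finite generation of cohomology (see Remark~\ref{suspension}). Fundamental groups and cohomology theories of partial groups are studied in \cite{LM} and \cite{Pf}. On the geometric side, Moerdijk and Pronk \cite{MP} used good covers to build a simplicial set with the homotopy type of the classifying space of an orbifold, and Section~\ref{Sorb} develops this idea. The groupoid that defines $\calo(\locm)$ is a continuous analogue of the groupoid of finite subsets in \cite{DEP}, and the use of probability measures comes from the classifying space for proper actions \cite{BCH}. Pardon's theorem that compact orbispaces are global quotients \cite{P1} is an essential input.

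\medskip

\textbf{Organization of the paper.} Section~\ref{Sback} collects what we need about symmetric sets and orbispaces. In Section~\ref{Spg} we introduce strong equivalences and prove that partial groups and connected partial groupoids have the same homotopy theory. The orbispace of a partial group is constructed in Section~\ref{Sreal}, and \eqref{main-eq} is proved in Section~\ref{Sorb}. Section~\ref{Sapp} contains the applications.

\section{Symmetric sets and orbispaces}\label{Sback}

Here we fix notation and state the results on orbispaces that are used later. General references are \cite{HL} for symmetric sets and \cite{GH,No,P1,P2} for orbispaces.

\begin{defi}
A \emph{symmetric set} is a contravariant functor $X$ from nonempty finite sets to sets. The sets $X_n=X([n])$ form a simplicial set, and realizations and weak equivalences always refer to it. For $x\in X(A)$ and $a,b\in A$, we write $x_a\in X_0$ for the vertex of $x$ at $a$, and $x_{ab}\in X_1$ for its edge from $a$ to $b$. The edge $x_{aa}$ is the \emph{identity} $1_v$ of the vertex $v=x_a$, and $x_{ba}$ is the \emph{inverse} of $x_{ab}$.
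\end{defi}

\begin{expl}
For a nonempty finite set $A$, the symmetric set $EA=\Hom(-,A)$ is contractible. The non-surjective maps form a symmetric subset $\partial EA$. If $K$ is a finite group, then $BK=EK/K$ is the bar construction. If $\calg$ is a topological groupoid, let $N\calg(A)$ be the space of functors to $\calg$ from the groupoid with object set $A$ and exactly one arrow between any two objects. This is a symmetric space which extends the usual nerve of $\calg$.
\end{expl}

An \emph{orbispace} $\calx$ is a topological stack presented by a proper \'etale groupoid. It is compact, or connected, if its space of orbits is. A homotopy is a map defined on $\calx\times[0,1]$. \emph{Base points are always required to have trivial isotropy group.} We write $[Z/G]$ for the quotient stack of a $G$-space $Z$.

The classifying space $B\calx$ is the fat realization of the nerve of a groupoid $\calg$ presenting $\calx$. Up to natural weak equivalence it does not depend on $\calg$, and $B[Z/G]$ is the Borel construction $Z_{hG}$ \cite{No}. For a finite group $K$, let $\calx^K$ be the stack of maps $[\mathrm{pt}/K]\to\calx$. It is presented by the groupoid $\calg^K$ of functors $K\to\calg$ and natural isomorphisms. When $G$ is a compact Lie group, $\Hom(K,G)$ is a finite union of open conjugacy classes. Therefore
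\begin{equation}\label{sectors}
[Z/G]^K=\coprod_{\rho\in\Rep(K,G)}[Z^{\rho}/C_G(\rho)],
\end{equation}
where $\Rep(K,G)=\Hom(K,G)/G$ and $Z^\rho$ is the fixed set of $\rho(K)$.

By an \emph{orbifold} we mean a smooth effective orbifold, possibly with boundary. Its base point is taken in the interior. A \emph{finite $G$-complex} is a $G$-space built by attaching finitely many cells $G/\Gamma\times D^m$ with $\Gamma$ finite, in any order of dimensions. It is $G$-homotopy equivalent to a finite $G$-CW complex with finite stabilizers.

\begin{thm}[Pardon]\label{pardon}
The following holds.
\begin{enumerate}[\rm (a)]
\item Every compact orbispace has the form $[Z/U(n)]$ for some space $Z$ and some $n$ \cite[Corollary 1.2]{P1}.
\item If a map of orbispaces $\calx\to\caly$ is injective on isotropy groups, then its pullback to any space over $\caly$ is a space \cite[Corollary 3.6]{P1}.
\item Every finite orbi-CW complex is homotopy equivalent to a compact orbifold \cite{P2}. In particular this holds for $[Z/G]$, if $G$ is a compact Lie group and $Z$ is a finite $G$-complex.
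\end{enumerate}
\end{thm}

\begin{defi}
A pointed connected orbispace is \emph{cellular} if it has the form $[Z/G]$, where $G$ is a compact Lie group and $Z$ is a finite $G$-complex whose first cell is the free orbit over the base point.
\end{defi}

A pointed compact connected orbifold is cellular, by the equivariant triangulation theorem \cite{Il} applied to its orthonormal frame bundle.

\begin{lmm}\label{cells}
Let $\calx$ be cellular. If $\calx=[Z/G]$ is any presentation with $G$ a compact Lie group, then $Z$ is a finite $G$-complex whose first cell is the base orbit.
\end{lmm}

\begin{proof}
Let $\calx=[Z'/G']$ be a presentation as in the definition. Then $Z''=Z\times_{\calx}Z'$ is a $G'$-equivariant principal $G$-bundle over $Z'$, the action of $G'$ on it is free, and $Z=Z''/G'$. By homotopy invariance of equivariant bundles, the pullback of $Z''$ to a cell $G'/\Gamma\times D^m$ is $(G'\times G)/\Gamma\times D^m$, for some monomorphism $\Gamma\to G$. Dividing by $G'$, we get one cell $G/\Gamma\times D^m$ of $Z$ for each cell of $Z'$.
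\end{proof}

We need the following pointed form of the Whitehead theorem for orbispaces (cf.~\cite{GH}).

\begin{lmm}\label{whitehead}
Let $\varphi\colon\calx\to\caly$ be a map between cellular orbispaces such that $B\calx^K\to B\caly^K$ is a weak equivalence for every finite group $K$. Then $\varphi$ is homotopic to a pointed map. If $\varphi$ is pointed, it is a pointed homotopy equivalence.
\end{lmm}

\begin{proof}
Let $K$ be the kernel of $\varphi$ on the isotropy group of some point. The inclusion of $K$ and the trivial homomorphism are two points of $\calx^K$ with the same image in $\caly^K$, so they lie in the same component. Kernels are constant on components by \eqref{sectors}, and hence $K=1$.

Write $\caly=[Z'/G]$ with $G=U(n)$. By Theorem~\ref{pardon}(b), we have $\calx=[Z/G]$ and $\varphi$ is induced by a $G$-map $f\colon Z\to Z'$. By Lemma~\ref{cells}, both spaces are finite $G$-complexes, and the inclusions of their base orbits are $G$-cofibrations. The base orbit of $Z$ is free and $Z'$ is path connected, so $f$ is $G$-homotopic to a map that preserves base orbits.

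By \eqref{sectors}, each map $Z^\rho\to Z'^{\rho}$ induces a weak equivalence of Borel constructions over $BC_G(\rho)$, so it is a weak equivalence. Thus $f$ is a $G$-homotopy equivalence. If $\varphi$ is pointed, then $f$ identifies the base orbits, and it is a $G$-homotopy equivalence relative to them.
\end{proof}

\section{Partial groups and strong equivalences}\label{Spg}

Covers of orbifolds lead naturally to objects with many vertices. The purpose of this section is to show that the extra vertices can be removed.

\begin{defi}\label{def-pg}
A \emph{partial groupoid} is a symmetric set $X$ such that, for every $A$ and every $a\in A$, a simplex $x\in X(A)$ is determined by the family $(x_{ab})_{b\in A}$. It is \emph{finite} if $X_1$ is finite. A \emph{partial group} is a partial groupoid with one vertex. A \emph{homomorphism} is a map of symmetric sets, and a \emph{subgroup} of $X$ is an injective homomorphism $BK\to X$.
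\end{defi}

By \cite[Theorems A and 3.6]{HL}, this gives the same category of partial groups as \cite{Ch} and \cite{BG}. We denote by $\Part$ the category of finite partial groups, and by $\PGpd$ the category of finite connected partial groupoids with a base vertex.

For a symmetric set $X$ and a finite group $K$, define a symmetric set $X^K$ by
$$
X^K(A)=X(K\times A)^K,
$$
where $K$ acts on itself by left translation. The functor $X\mapsto X^K$ preserves products, injections, and pushouts along injections, because taking fixed points of $K$-sets does. The natural map $X\to X^K$ is an isomorphism for $X=EA$ and for $X=\partial EA$.

\begin{lmm}\label{function}
If $X$ is a partial groupoid, then the simplicial set underlying $X^K$ is the function complex $\Map(BK,X)$.
\end{lmm}

\begin{proof}
An $n$-simplex of $X^K$ is a map of symmetric sets $BK\times E[n]\to X$. It is determined by its restriction to $BK\times\Delta[n]$, which contains every edge or its inverse.

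Conversely, let $f\colon BK\times\Delta[n]\to X$ be a simplicial map. Order $K\times[n]$ linearly so that the projection to $[n]$ is monotone. This defines a simplex of $BK\times\Delta[n]$, and its image $x\in X(K\times[n])$ satisfies
$$
x_{(k,i)(l,j)}=f(k^{-1}l;i,j)\qquad\text{for }(k,i)\leq(l,j).
$$
The image of the $2$-simplex $([k|k^{-1}];i,i,i)$ shows that $f(k^{-1};i,i)$ is the inverse of $f(k;i,i)$. Hence the formula holds whenever $i\leq j$. It follows that $x$ is $K$-invariant and that it restricts to $f$.
\end{proof}

For a partial group $\locm$, the vertices of $\locm^K$ are thus the homomorphisms $BK\to\locm$. Its edges are the homotopies of \cite[Lemma 2.5]{BG}, which are given by conjugation by elements of $\locm$.

\begin{defi}
A map of symmetric sets $X\to Y$ is a \emph{strong equivalence} if $X^K\to Y^K$ is a weak equivalence for every finite group $K$. We write $\Ho(\Part)$ and $\Ho(\PGpd)$ for the categories obtained by inverting the strong equivalences.
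\end{defi}

Given a finite partial groupoid $X$ and a surjection $q\colon S\to X_0$ from a finite set, put
$$
X\langle S\rangle(A)=\{\,(x,s)\in X(A)\times S^A \mid q(s(a))=x_a\text{ for all }a\in A\,\}.
$$
This is a finite partial groupoid with vertex set $S$.

\begin{lmm}\label{inflate}
The following holds.
\begin{enumerate}[\rm (a)]
\item The projection $X\langle S\rangle\to X$ is a strong equivalence.
\item Let $X,Y\in\PGpd$, and let $v$ be the base vertex of $X$. If a homomorphism $h\colon X\times E[1]\to Y$ sends $v\times E[1]$ to the base vertex, then its two ends $h_0$ and $h_1$ are equal in $\Ho(\PGpd)$.
\end{enumerate}
\end{lmm}

\begin{proof}
A section $t$ of $q$ gives a section of the projection. Define $X\langle S\rangle\times E[1]\to X\langle S\rangle$ by sending $(x,s,\epsilon)$ to $(x,s')$, where $s'(a)=s(a)$ if $\epsilon(a)=0$, and $s'(a)=t(x_a)$ otherwise. After applying $(-)^K$, this is a simplicial homotopy from the identity to the projection followed by the section. This proves (a).

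For (b), take $S=(X_0\times\{0,1\})\smallsetminus\{(v,1)\}$, so that $X\langle S\rangle\subseteq X\times E[1]$. The projection to $X$ has two pointed sections $i_0$ and $i_1$, where $i_\epsilon(w)=(w,\epsilon)$ for each vertex $w\neq v$. They are equal in $\Ho(\PGpd)$ by (a), and $hi_0=h_0$. In a partial groupoid, if $y_{aa'}$ is an identity, then $y_{ab}=y_{a'b}$ and $y_{ba}=y_{ba'}$ for all $b$. Since $h$ sends the edge $(1_v;0,1)$ to an identity, $hi_1$ and $h_1$ agree on edges. So $hi_1=h_1$.
\end{proof}

Collapsing a maximal tree of a partial groupoid need not give a partial group. Instead, we shall map the tree to a contractible partial group.

\begin{expl}\label{contractible}
Let $\locd$ be the symmetric set with one vertex, six copies of $E[1]$ attached along $\partial E[1]$ and named $a,b,c,d,c',d'$, and six copies of $E[2]$ attached along $\partial E[2]$ as in the first column below. A triangle $x\cdot y=z$ has edges $x$, $y$, $z$ in positions $01$, $12$, $02$. The remaining columns list the pair of edges leaving each of its three corners, with bars denoting inverses.
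$$
\begin{array}{l|lll}
a\cdot b=c & \{a,c\} & \{\bar a,b\} & \{\bar b,\bar c\}\\
b\cdot b=d & \{b,d\} & \{\bar b,b\} & \{\bar b,\bar d\}\\
d\cdot a=c & \{d,c\} & \{\bar d,a\} & \{\bar a,\bar c\}\\
b\cdot a=c' & \{b,c'\} & \{\bar b,a\} & \{\bar a,\bar c'\}\\
a\cdot a=d' & \{a,d'\} & \{\bar a,a\} & \{\bar a,\bar d'\}\\
d'\cdot b=c' & \{d',c'\} & \{\bar d',b\} & \{\bar b,\bar c'\}
\end{array}
$$
A simplex in $\locd(A)$ consists of a cell $E[n]$ and a surjection $A\to[n]$. The eighteen pairs are distinct, so the edges leaving one element of $A$ determine the cell, the corner and the surjection. Hence $\locd$ is a finite partial group. Note that the pair $\{c,\bar c\}$ does not occur.

The inclusions $\Delta[n]\subseteq E[n]$ and $\partial\Delta[n]\subseteq\partial E[n]$ are weak equivalences for $n\leq2$. So $|\locd|$ has the homotopy type of a $2$-complex with Euler characteristic $1$ and fundamental group
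$$
\langle\, a,b\mid ab=b^2a,\ ba=a^2b\,\rangle .
$$
The relations give $ab=ba^2b$, hence $ba=1$, and then $a=b=1$. Thus $\locd$ is contractible. Its cell structure shows that $\locd^K=\locd$ for every $K$.
\end{expl}

Let $X\in\PGpd$, and choose a maximal tree in $X$ with oriented edges. The vertices of $X$ and the edges of the tree generate a symmetric subset $T\subseteq X$, which is a union of copies of $E[1]$. Take a copy $\locd_e$ of $\locd$ for each edge $e$ of the tree, map $T\to\bigvee_e\locd_e$ by sending $e$ to the edge $c$ of $\locd_e$, and set
$$
R(X,T)=X\cup_T\bigvee\nolimits_e\locd_e .
$$

\begin{lmm}\label{reduce}
$R(X,T)$ is a finite partial group, and $X\to R(X,T)$ is a strong equivalence.
\end{lmm}

\begin{proof}
There is one vertex and there are finitely many edges. The only edges of $X$ that become identified are the identities. Suppose that two simplices in $R(X,T)(A)$ have the same edges leaving some $i\in A$. If these edges are all identities, both simplices are degeneracies of the vertex. Assume that this is not the case.

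If the simplices come from $x,y\in X(A)$, then $x_{ij}=y_{ij}$ for some non-identity edge. So $x_i=y_i$, all the edges leaving $i$ agree in $X$, and $x=y$. If both simplices come from the wedge, they lie in the same $\locd_e$ and are equal. Finally, suppose that one comes from $X$ and the other from $\locd_e$. The edges leaving $i$ then belong to $\{1,c,\bar c\}$, and $c$ and $\bar c$ do not both occur. Hence the second simplex comes from $T$, and we are in the first case.

The symmetric sets $T$ and $\bigvee_e\locd_e$ are contractible and unchanged by $(-)^K$. So $X^K\to R(X,T)^K$ is the pushout of a weak equivalence along an injection, and it is a weak equivalence.
\end{proof}

\begin{prop}\label{onevertex}
The inclusion induces an equivalence of categories $\Ho(\Part)\to\Ho(\PGpd)$.
\end{prop}

\begin{proof}
For $X\in\PGpd$, let $S_k$ be the set of sequences $(e_1,\dots,e_j)$ of consecutive edges starting at the base vertex, with $0\leq j\leq k$ and identities allowed. Let $k(X)$ be the least $k$ for which the endpoint map $S_k\to X_0$ is onto. For $k\geq k(X)$, the partial groupoid $X\langle S_k\rangle$ is pointed by the empty sequence. It has a canonical maximal tree $T_k$, whose edges are the lifts of $e_j$ from $(e_1,\dots,e_{j-1})$ to $(e_1,\dots,e_j)$. A pointed homomorphism $X\to Y$ sends oriented edges of this tree to oriented edges of the corresponding tree for $Y$. By Lemmas~\ref{inflate} and~\ref{reduce}, we get strong equivalences
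\begin{equation}\label{zigzag}
X\longleftarrow X\langle S_k\rangle\longrightarrow R_kX=R(X\langle S_k\rangle,T_k),
\end{equation}
natural in $X$ and in $k$. In particular, each $R_kX\to R_{k+1}X$ is a strong equivalence.

Define $R\colon\Ho(\PGpd)\to\Ho(\Part)$ by $RX=R_{k(X)}X$. On a homomorphism $f\colon X\to Y$ it is given by $R_kf$ for any $k\geq k(X),k(Y)$, transported along the equivalences just mentioned. For a partial group we have $k(\locm)=0$ and $R_0\locm=\locm$, so $R$ is left inverse to the inclusion. The other composite is isomorphic to the identity by \eqref{zigzag}.
\end{proof}

\section{The orbispace of a partial group}\label{Sreal}

We first single out a class of \'etale groupoids whose homotopy type is recorded by a partial groupoid. We then show that every finite partial groupoid arises from one of them.

\begin{defi}\label{good}
An \'etale groupoid $\calg$ is \emph{good} if it satisfies the following conditions.
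\begin{enumerate}[\rm (i)]
\item The symmetric set $\Pi\calg=\pi_0N\calg$ of connected components is a finite partial groupoid.
\item For every finite group $K$, every $A$, and every $K$-invariant component $C$ of $N\calg(K\times A)$, the fixed set $C^K$ is contractible.
\end{enumerate}
\end{defi}

\begin{lmm}\label{nerve}
If $\calg$ is good and presents $\calx$, then there is a weak equivalence $B\calx^K\simeq|(\Pi\calg)^K|$. It is natural in $K$ and with respect to continuous functors between good groupoids.
\end{lmm}

\begin{proof}
Since $E(K\times A)/K=BK\times EA$, we have $N(\calg^K)(A)=N\calg(K\times A)^K$. This space maps continuously to the discrete set $(\Pi\calg)^K(A)$, with contractible fibres by (ii). A degreewise equivalence of simplicial spaces induces an equivalence of fat realizations.
\end{proof}

Let $X$ be a finite partial groupoid. A \emph{star} is a set of edges of the form $\{x_{ab}\mid b\in A\}$, where $x\in X(A)$ and $a\in A$. It contains exactly one identity, and every subset containing that identity is again a star. If $g=x_{ab}$ and $h=x_{ac}$, we put $g^{-1}h=x_{bc}$. By Definition~\ref{def-pg}, this edge depends only on $g$ and $h$. The rule $h\mapsto g^{-1}h$ is a bijection from the star of $x$ at $a$ to the star of $x$ at $b$.

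\begin{defi}
The groupoid $\calg(X)$ has as objects the probability measures $\mu$ on $X_1$ whose support is a star, topologized as a subspace of $\mathbb{R}^{X_1}$. For each edge $g$ with $\mu(g)>0$ there is an arrow
$$
(\mu,g)\colon\mu\longrightarrow g^{-1}\mu,\qquad\text{where}\quad(g^{-1}\mu)(g^{-1}h)=\mu(h).
$$
We call $g$ the \emph{label} of this arrow. The space of arrows is the disjoint union over $g\in X_1$ of the open sets $\{\mu\mid\mu(g)>0\}$. The composite of $(\mu,g)$ and $(g^{-1}\mu,g^{-1}h)$ is $(\mu,h)$. We denote by $\calo(X)$ the stack presented by $\calg(X)$.
\end{defi}

The groupoid $\calg(X)$ is \'etale. A homomorphism $f$ induces a continuous functor by $\mu\mapsto f_*\mu$. A base vertex $v$ gives a base point, the Dirac measure at $1_v$, which is the source of no arrow other than its identity.

\begin{expl}\label{isotropy}
For a finite group $K$, the stack $\calo(BK)$ is the quotient by $K$ of the simplex with vertex set $K$. For any finite partial group $\locm$, the labels of the automorphisms of an object of $\calg(\locm)$ form a subgroup of $\locm$. Every subgroup occurs, as the isotropy group of its uniform measure.
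\end{expl}

\begin{prop}\label{canonical}
The groupoid $\calg(X)$ is good, and taking labels gives a natural isomorphism $\Pi\calg(X)\cong X$. In particular, $B\calo(X)^K\simeq|X^K|$ for every finite group $K$.
\end{prop}

\begin{proof}
Consider a point of $N\calg(X)(A)$, with objects $\mu_a$. For fixed $a$, the labels of the arrows $\mu_a\to\mu_b$ lie in the support of $\mu_a$. They are therefore the edges $x_{ab}$ of a unique simplex $x\in X(A)$. By the composition law, the arrow $\mu_b\to\mu_c$ has label $x_{bc}$. So $N\calg(X)(A)$ is the disjoint union, over $x\in X(A)$, of the spaces
$$
C_x=\{\,(\mu_a)_{a\in A}\mid \mu_a(x_{ab})>0\text{ and }\mu_b=x_{ab}^{-1}\mu_a\text{ for all }a,b\,\}.
$$
Let $\beta_a$ be the uniform measure on the set $\{x_{ab}\mid b\in A\}$. Then $(\beta_a)\in C_x$, and the formula $(1-t)\mu_a+t\beta_a$ contracts $C_x$ to this point. The contraction commutes with every permutation of $A$ that fixes $x$. This proves both conditions in Definition~\ref{good}. The last statement is Lemma~\ref{nerve}.
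\end{proof}

\begin{prop}\label{cellular}
If $X\in\PGpd$, then $\calo(X)$ is a cellular orbispace.
\end{prop}

\begin{proof}
Let $g$ be an edge ending at $w$, and suppose that $\mu_k\to\mu$ and $g^{-1}\mu_k\to\mu'$ in the space of objects. The only identity that can lie in the support of $\mu'$ is $1_w$, so
$$
\mu(g)=\lim\mu_k(g)=\lim\,(g^{-1}\mu_k)(1_w)=\mu'(1_w)>0 .
$$
Hence the source and target embed the arrows labelled $g$ as a closed set of pairs of objects. There are finitely many labels, so $\calg(X)$ is proper. Every object is isomorphic to one that gives mass at least $1/|X_1|$ to its identity, so $\calo(X)$ is compact. It is connected by Proposition~\ref{canonical}. By Theorem~\ref{pardon}(a), we can write $\calo(X)=[Z/G]$ with $G=U(n)$. The space $Z$ is Hausdorff because $\calg(X)$ is proper.

Let $\calo_k$ be the closed substack of measures supported on at most $k+1$ edges, and let $Z_k\subseteq Z$ be its preimage. Call $x\in X_k$ nondegenerate if $x_{00},\dots,x_{0k}$ are distinct, and let $\Aut(x)$ be its stabilizer in the symmetric group on $[k]$. On the open set $\{t_a>0\}$ of the topological simplex $\Delta^k$, consider the measure $\sum_bt_b\delta_{x_{ab}}$. The arrows labelled $x_{aa'}$ glue these to a map $[\Delta^k/\Aut(x)]\to\calo_k$, which sends the boundary into $\calo_{k-1}$. A measure with exactly $k+1$ edges in its support determines the triple $(x,t,a)$ up to a unique permutation of $[k]$, and the arrows leaving it correspond to the possible changes of $a$. Therefore
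$$
\calo_k\smallsetminus\calo_{k-1}\cong\coprod_x\,[\operatorname{int}\Delta^k/\Aut(x)],
$$
where $x$ runs over the nondegenerate $k$-simplices up to permutation.

The pullback of $Z$ to $\Delta^k$ is an $\Aut(x)$-equivariant principal $G$-bundle. As $\Delta^k$ is equivariantly contractible, it is the product bundle associated to a homomorphism $\Aut(x)\to G$, which is injective because $Z$ is a space. We obtain $G$-maps $G\times_{\Aut(x)}\Delta^k\to Z_k$, which together send the interiors bijectively onto $Z_k\smallsetminus Z_{k-1}$. All these spaces are compact Hausdorff, by induction on $k$. So $Z_k$ is obtained from $Z_{k-1}$ by attaching the spaces $G\times_{\Aut(x)}\Delta^k$ along their boundaries. Barycentric subdivision of $\Delta^k$ now shows that $Z$ is a finite $G$-complex. The base orbit is one of the cells of $Z_0$.
\end{proof}

\begin{cor}\label{strong}
A morphism $f$ of $\PGpd$ is a strong equivalence if and only if $\calo(f)$ is a pointed homotopy equivalence.
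\end{cor}

\begin{proof}
Combine Propositions~\ref{canonical} and~\ref{cellular} with Lemma~\ref{whitehead}.
\end{proof}

\section{Orbifolds and geometrization}\label{Sorb}

Let $\Ho(\Orb)$ be the category whose objects are the orbispaces with the pointed homotopy type of a compact connected orbifold, and whose morphisms are the pointed homotopy classes of maps. It is equivalent to its full subcategory of compact connected orbifolds. We can now state the main result.

\begin{thm}\label{main}
The functor $\calo$ induces an equivalence of categories
$$
\Ho(\Part)\xrightarrow{\ \simeq\ }\Ho(\Orb).
$$
For every finite partial group $\locm$ and every finite group $K$, there is a natural weak equivalence $|\Map(BK,\locm)|\simeq B\calo(\locm)^K$. In particular, $|\locm|\simeq B\calo(\locm)$.
\end{thm}

For the proof, we show that a cover of an orbifold by small balls is a good groupoid (Lemma~\ref{convex}), and that the orbifold can be recovered from the resulting partial groupoid (Lemma~\ref{unit}). Refining the cover then turns maps into homomorphisms (Lemma~\ref{alpha}).

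Fix a compact connected orbifold $\calm$ with base point $x_0$, and a Riemannian metric which is a product near the boundary. For $x\in\calm$ with isotropy group $\Gamma_x$, and for small $r$, the open ball of radius $r$ about $x$ is $[V_x(r)/\Gamma_x]$. Here $V_x(r)$ is a geodesic ball, or a half ball if $x$ is on the boundary. We say that $r$ is \emph{admissible} at $x$ if the following conditions hold.
\begin{itemize}
\item $V_x(4r)$ is still a chart of this kind.
\item Every ball in $V_x(4r)$, including $V_x(4r)$ itself, is strongly convex and contains the Riemannian centre of mass of each of its nonempty finite subsets.
\item $r<d(x,x_0)$, unless $x=x_0$.
\end{itemize}
All sufficiently small radii are admissible; see \cite{Ka} for the centre of mass. The statements for half balls follow from those in the double of $\calm$, since the metric is a product there.

\begin{defi}
A \emph{convex atlas} of $\calm$ is a finite disjoint union $V=\coprod_iV_i$ of charts $V_i=V_{x_i}(r_i)$, with admissible radii, which covers $\calm$. We write $\calg_V$ for the groupoid $V\times_{\calm}V\rightrightarrows V$, and $\Pi V$ for $\Pi\calg_V$.
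\end{defi}

Exactly one point $u_0\in V$ lies over $x_0$, and it is the source of no arrow other than its identity. Its component is the base vertex of $\Pi V$.

\begin{lmm}\label{convex}
If $V$ is a convex atlas, then $\calg_V$ is good, and $\Pi V\in\PGpd$.
\end{lmm}

\begin{proof}
Fix a function $a\mapsto i(a)$ on a finite set $A$. Let $N_i\subseteq N\calg_V(A)$ be the open and closed subspace where the object at $a$ lies in $V_{i(a)}$ for every $a$. It is the fibre product of the $V_{i(a)}$ over $\calm$. Suppose that it is nonempty, and let $V_x(r)$ be one of these balls with largest radius. Then all of them map into $[W/\Gamma]$, where $W=V_x(4r)$ and $\Gamma=\Gamma_x$.

The map $W\to[W/\Gamma]$ is a principal $\Gamma$-bundle, and $V_{i(a)}$ is simply connected. So $\Gamma$ acts freely and transitively on the set of lifts $\lambda_a\colon V_{i(a)}\to W$. Each lift is an isometry onto a ball. Indeed, a component of the preimage in $W$ of the ball $[V_j/\Gamma_{x_j}]$ is the quotient of $V_j$ by a subgroup of $\Gamma_{x_j}$ acting freely, and this subgroup is trivial because it fixes the centre.

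A point of $N_i$, together with a lift to $W$ of its image in $\calm$, determines a lift $\lambda_a$ for every $a$. Thus
$$
N_i\cong\Bigl(\,\coprod_{(\lambda_a)}\ \bigcap_{a\in A}\lambda_a(V_{i(a)})\Bigr)\Big/\Gamma ,
$$
and $\Gamma$ permutes the summands freely. Each intersection is convex. So $N_i$ has finitely many components, one for each $\Gamma$-orbit of families $(\lambda_a)$ with nonempty intersection.

The vertices of a simplex $y\in\Pi V(A)$ determine the function $i$. The same description, with the same chart $W$, applies to $V_{i(a)}\times_{\calm}V_{i(b)}$, so the edge $y_{ab}$ determines the orbit of the pair $(\lambda_a,\lambda_b)$. Once $\lambda_a$ is fixed, the edges $y_{ab}$ therefore determine every $\lambda_b$, and hence $y$. This proves condition (i) of Definition~\ref{good}. The partial groupoid $\Pi V$ is connected because $\calm$ is.

Finally, let a finite group $K$ act on $A$ and preserve a component $C=\bigcap_a\lambda_a(V_{i(a)})$. An element of $K$ carries the family $(\lambda_a)$ to its translate by a unique element of $\Gamma$. So $K$ acts on $C$ through isometries of $W$. The centre of mass of a $K$-orbit in $C$ is fixed by $K$, and it lies in each of the balls $\lambda_a(V_{i(a)})$. Hence $C^K$ is nonempty. It is convex by uniqueness of geodesics, so it is contractible.
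\end{proof}

For $u\in V_i$, let $w(u)>0$ be $r_i$ minus the distance from $u$ to the centre of $V_i$. For an arrow $\gamma$ of $\calg_V$, let $[\gamma]\in(\Pi V)_1$ be its component. Define
$$
\nu_V(u)=\frac{\sum_{\gamma\colon u\to u'}w(u')\,\delta_{[\gamma]}}{\sum_{\gamma\colon u\to u'}w(u')},
\qquad
\nu_V(\gamma\colon u\to u')=(\nu_V(u),[\gamma]),
$$
where the sums run over the finitely many arrows leaving $u$.

\begin{lmm}\label{unit}
Let $V$ be a convex atlas. Then the following holds.
\begin{enumerate}[\rm (a)]
\item $\nu_V\colon\calg_V\to\calg(\Pi V)$ is a pointed continuous functor with $\Pi\nu_V=\Id$. It induces a pointed homotopy equivalence $\nu_V\colon\calm\to\calo(\Pi V)$.
\item Let $Y\in\PGpd$, and let $F\colon\calg_V\to\calg(Y)$ be a pointed continuous functor. The induced map $\calm\to\calo(Y)$ is pointed homotopic to $\calo(\Pi F)\circ\nu_V$.
\end{enumerate}
\end{lmm}

\begin{proof}
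The set $A$ of arrows leaving $u$ defines a point of $N\calg_V(A)$, so the support of $\nu_V(u)$ is a star. Composition with $\gamma\colon u\to u'$ matches the arrows leaving $u'$ with those leaving $u$, and this gives $[\gamma]^{-1}\nu_V(u)=\nu_V(u')$. So $\nu_V$ is a functor. In the notation of the previous proof, the coefficient of the edge $(\lambda_a,\lambda_b)$ in the numerator is
$$
\max\{0,\ r_{i(b)}-d(\lambda_a(u),z_b)\},
$$
where $z_b$ is the centre of $\lambda_b(V_{i(b)})$. Hence $\nu_V$ is continuous. It sends $u_0$ to the base point. The homomorphism $\Pi\nu_V$ is the identity on edges, so it is the identity. Part (a) now follows from Lemmas~\ref{nerve} and~\ref{whitehead}.

For (b), put $f=\Pi F$. For an arrow $\gamma$ leaving $u$, the label of $F(\gamma)$ is $f[\gamma]$. So the support of $f_*\nu_V(u)$ is contained in the support of $F(u)$. Consequently
$$
F_t(u)=(1-t)F(u)+t\,f_*\nu_V(u),\qquad F_t(\gamma)=(F_t(u),f[\gamma])
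$$
are objects and arrows of $\calg(Y)$. Translation by an edge is linear, so the $F_t$ form a continuous family of pointed functors.
\end{proof}

Let $\varphi\colon\calm\to\caly$ be a map, and let $U\to\caly$ be an \'etale atlas. On a small enough ball $V_x(r)$, the map to $\caly$ lifts to $U$. By compactness there is a convex atlas $V'$ on which $\varphi$ lifts, and the same atlas can be made to work for finitely many maps and atlases. A lift determines a continuous functor from $\calg_{V'}$ to the groupoid of $U$, which represents $\varphi$.

Now fix a convex atlas $V$ and an object $Y\in\PGpd$. Given a pointed map $\varphi\colon\calm\to\calo(Y)$, choose a convex atlas $V'$ and functors
$$
\calg_V\xleftarrow{\ r\ }\calg_{V'}\xrightarrow{\ F\ }\calg(Y)
$$
representing $\Id_{\calm}$ and $\varphi$. They are pointed, since each of these groupoids has a single object over the base point. By Lemma~\ref{nerve}, $\Pi r$ is a strong equivalence. We set
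$$
\alpha(\varphi)=\Pi F\circ(\Pi r)^{-1}\colon\Pi V\longrightarrow Y\qquad\text{in }\Ho(\PGpd).
$$

\begin{lmm}\label{alpha}
The morphism $\alpha(\varphi)$ depends only on the pointed homotopy class of $\varphi$.
\end{lmm}

\begin{proof}
Two functors on $\calg_{V'}$ that represent the same map are related by a continuous natural isomorphism. Its value at $u_0$ is an identity, as base points have trivial isotropy. On applying $\Pi$, it gives a homomorphism defined on $\Pi V'\times E[1]$ as in Lemma~\ref{inflate}(b). So $\alpha(\varphi)$ does not depend on $r$ and $F$. Any two convex atlases have a common refinement, so it does not depend on $V'$ either.

Let $\varphi_t$ be a pointed homotopy, and fix $t_0\in[0,1]$. For each $x\in\calm$, the homotopy lifts to the objects of $\calg(Y)$ on the product of a small ball about $x$ with a small interval about $t_0$. By compactness, we can choose $V'$ and an interval $J$ about $t_0$ so that the maps $\varphi_t$, for $t\in J$, are represented by a continuous family of functors $F_t\colon\calg_{V'}\to\calg(Y)$. Then $\Pi F_t$ is independent of $t\in J$. So $\alpha(\varphi_t)$ is locally constant in $t$, and hence constant.
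\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The statement about function complexes follows from Lemma~\ref{function} and Proposition~\ref{canonical}. By Proposition~\ref{onevertex}, we may replace $\Part$ by $\PGpd$.

\medskip
\textbf{Step 1.} \emph{Objects.} Let $X\in\PGpd$. By Proposition~\ref{cellular} and Theorem~\ref{pardon}(c), there is a compact connected orbifold $\calm$ and a homotopy equivalence $\calm\to\calo(X)$. Choose a base point in $\calm$, which is possible because $\calm$ is effective. By Lemma~\ref{whitehead}, we may assume that the map is a pointed homotopy equivalence. Together with Corollary~\ref{strong}, this shows that $\calo$ induces a functor $\Ho(\PGpd)\to\Ho(\Orb)$. It is essentially surjective by Lemma~\ref{unit}(a).

Represent the equivalence $\calm\to\calo(X)$ by a functor $\calg_V\to\calg(X)$, with $V$ a convex atlas. By Lemma~\ref{nerve}, the induced homomorphism $\Pi V\to X$ is a strong equivalence. Thus every object of $\Ho(\PGpd)$ is isomorphic to one of the form $\Pi V$.

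\medskip
\textbf{Step 2.} \emph{Morphisms.} By Step 1 and Lemma~\ref{unit}(a), it remains to show that
$$
\beta\colon\Hom_{\Ho(\PGpd)}(\Pi V,Y)\longrightarrow\Hom_{\Ho(\Orb)}(\calm,\calo(Y)),\qquad\beta(f)=\calo(f)\circ\nu_V,
$$
is bijective for every $Y$. We claim that $\alpha$ is its inverse.

For a pointed homomorphism $f\colon Y\to Y'$, the definition of $\alpha$ gives $\alpha(\calo(f)\circ\varphi)=f\circ\alpha(\varphi)$. This formula then holds for the inverses of strong equivalences, and so for every morphism $f$ of $\Ho(\PGpd)$. Taking $V'=V$, we see that $\alpha(\nu_V)=\Id$. Hence $\alpha(\beta(f))=f$.

Conversely, let $\varphi$, $r$ and $F$ be as in the definition of $\alpha$. Lemma~\ref{unit}(b), applied on $V'$ to the functors $F$ and $\nu_V\circ r$, gives
$$
\varphi=\calo(\Pi F)\circ\nu_{V'}\qquad\text{and}\qquad\nu_V=\calo(\Pi r)\circ\nu_{V'}
$$
in $\Ho(\Orb)$. Therefore $\varphi=\calo(\Pi F)\circ\calo(\Pi r)^{-1}\circ\nu_V=\beta(\alpha(\varphi))$.
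\end{proof}

\begin{cor}\label{spaces}
For a connected CW complex $B$, the following conditions are equivalent.
\begin{enumerate}[\rm (a)]
\item $B\simeq|\locm|$ for a finite partial group $\locm$.
\item $B\simeq B\calm$ for a compact orbifold $\calm$.
\item $B\simeq Z_{hG}$ for a smooth action, with finite stabilizers, of a compact Lie group $G$ on a compact manifold $Z$, possibly with boundary.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem~\ref{main} shows that (a) and (b) are equivalent. The frame bundle shows that (b) implies (c). The converse follows from \cite{Il} and Theorem~\ref{pardon}(c).
\end{proof}

\section{Cohomology and $p$-completion}\label{Sapp}

Throughout this section $\locm$ is a finite partial group and $p$ is a prime. We write $\calo(\locm)=[Z/G]$, where $G=U(n)$ and $Z$ is a connected finite $G$-complex. Theorem~\ref{main} and \eqref{sectors} give weak equivalences
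\begin{equation}\label{dictionary}
|\locm|\simeq Z_{hG}
\qquad\text{and}\qquad
|\locm^K|\simeq\coprod_{\rho\in\Rep(K,G)}(Z^\rho)_{hC_G(\rho)} .
\end{equation}
By the proof of Lemma~\ref{nerve}, they are natural in $K$ and compatible with the evaluation maps $BK\times\locm^K\to\locm$. This puts the methods of compact transformation groups at our disposal.

\subsection{Finite generation}

Let $\cala_p(\locm)$ be the following category. Its objects are the pairs $(V,[f])$, where $V$ is an elementary abelian $p$-group and $[f]\in\pi_0(\locm^V)$ is the class of an injective homomorphism. A morphism $(V,[f])\to(V',[f'])$ is a homomorphism $\theta\colon V\to V'$ with $[f'\theta]=[f]$. Recall that a map of $\F_p$-algebras is an \emph{$F$-isomorphism} if its kernel consists of nilpotent elements and each element of the target has some $p^k$th power in the image.

For groups, the next result is due to Venkov, Evens and Quillen \cite{Ve,Ev1,Qu}.

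\begin{thm}\label{cohomology}
Let $R$ be a commutative noetherian ring. Then the following holds.
\begin{enumerate}[\rm (a)]
\item $H^*(\locm;R)$ is a finitely generated $R$-algebra. For every local system $L$ of finitely generated $R$-modules, $H^*(\locm;L)$ is a finitely generated module over it.
\item If a homomorphism $\locn\to\locm$ of finite partial groups is injective on every subgroup of $\locn$, then $H^*(\locn;R)$ is a finitely generated $H^*(\locm;R)$-module.
\item Restriction gives an $F$-isomorphism
$$
H^*(\locm;\F_p)\longrightarrow\lim_{(V,[f])\in\cala_p(\locm)}H^*(V;\F_p).
$$
The Krull dimension of $H^*(\locm;\F_p)$ is the largest rank of an elementary abelian $p$-subgroup of $\locm$.
\end{enumerate}
\end{thm}

\begin{proof}
We use Venkov's argument. As $BG$ is simply connected, the Serre spectral sequence of $Z\to Z_{hG}\to BG$ has
$$
E_2=H^*(BG;R)\otimes_RH^*(Z;L).
$$
The space $Z$ has the homotopy type of a finite complex. So $E_2$ is finitely generated over the noetherian ring $H^*(BG;R)=R[c_1,\dots,c_n]$, and the same is then true of $E_\infty$ and of $H^*(\locm;L)$. This implies (a).

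In (b), the map $\calo(\locn)\to\calo(\locm)$ is injective on isotropy groups, by Example~\ref{isotropy}. By Theorem~\ref{pardon}(b) and Lemma~\ref{cells}, it is induced by a map $Z'\to Z$ of finite $G$-complexes. The previous paragraph shows that $H^*(\locn;R)$ is finitely generated over $H^*(BG;R)$, which acts through $H^*(\locm;R)$.

For (c), consider the pairs $(V,c)$, where $V\leq G$ is an elementary abelian $p$-subgroup and $c$ is a component of $Z^V$. A morphism $(V,c)\to(V',c')$ is a map $V\to V'$ given by conjugation by some $g\in G$ with $gc\supseteq c'$. Quillen proved that $H^*(Z_{hG};\F_p)\to\lim_{(V,c)}H^*(V;\F_p)$ is an $F$-isomorphism, and that the Krull dimension is the largest rank of such a $V$ \cite[Theorems 6.2 and 7.7]{Qu}. By \eqref{dictionary}, $\pi_0(\locm^V)$ is the set of $G$-orbits of pairs formed by a homomorphism $\rho\colon V\to G$ and a component of $Z^\rho$. This bijection is natural in $V$ and preserves kernels. So Quillen's category is equivalent to $\cala_p(\locm)$.
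\end{proof}

\begin{rmk}\label{suspension}
Collapsing each end of $B(\mathbb{Z}/2)\times E[1]$ gives a symmetric set that is generated by finitely many simplices. It has the homotopy type of $\Sigma\mathbb{R}P^\infty$, whose mod $2$ cohomology ring is not finitely generated. So Theorem~\ref{cohomology} fails for general finite symmetric sets.
\end{rmk}

Let $\locm\to\loce\to\loch$ be an extension in the sense of \cite{BG}, that is, a fibre bundle of simplicial sets, with $\locm$ and $\loch$ finite partial groups. By \cite[Theorem 4.5]{BG}, $\loce$ is a finite partial group. The following generalizes a theorem of Evens \cite{Ev2}.

\begin{cor}\label{stops}
In the spectral sequence $H^*(\loch;H^*(\locm;\F_p))\Rightarrow H^*(\loce;\F_p)$, we have $E_r=E_\infty$ for some finite $r$.
\end{cor}

\begin{proof}
Let $R$ be the even part of $H^*(\loce;\F_p)$. By Theorem~\ref{cohomology}(a,b), $R$ is noetherian, and $H^*(\locm;\F_p)$ is a local system of finitely generated $R$-modules on $\loch$. By Theorem~\ref{cohomology}(a) again, $E_2$ is a noetherian module over $H^*(\loch;R)=H^*(\loch;\F_p)\otimes R$. This ring acts by multiplication by permanent cycles. So the elements of $E_2$ that are killed by the $r$th page form an ascending chain of submodules, and this chain stabilizes.
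\end{proof}

\subsection{Maps from $p$-groups}

We write $(-)\pc$ for the Bousfield--Kan $p$-completion, and we use three known results. Let $P$ be a finite $p$-group.
\begin{enumerate}[\rm (1)]
\item Completion preserves a fibration of connected spaces in which the fundamental group of the base acts nilpotently on the mod $p$ homology of the fibre \cite[II.5.1]{BK}.
\item The natural map $\coprod_{\rho\in\Rep(P,G)}BC_G(\rho)\pc\to\Map(BP,BG\pc)$ is a weak equivalence for $G=U(n)$ (Dwyer and Zabrodsky \cite{DZ}; see also \cite[\S3]{JMO}).
\item For a finite $P$-CW complex $Y$, the natural map $(Y^P)\pc\to(Y\pc)^{hP}$ is a weak equivalence (the generalized Sullivan conjecture \cite{Ca,La}).
\end{enumerate}
The next theorem should be compared with the description of mapping spaces for saturated fusion systems in \cite{BLO}.

\begin{thm}\label{maps}
For every finite $p$-group $P$, evaluation induces a weak equivalence
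$$
|\Map(BP,\locm)|\pc\longrightarrow\Map(BP,|\locm|\pc).
$$
In particular, every map $BP\to|\locm|\pc$ is homotopic to one induced by a homomorphism. Two homomorphisms induce homotopic maps if and only if they are joined by a chain of conjugations in $\locm$.
\end{thm}

\begin{proof}
Fix $\rho\colon P\to G$, and put $C=C_G(\rho)$. Both $G$ and $C$ are products of unitary groups, so $BG$ and $BC$ are simply connected. Apply (1) to $Z_{hG}\to BG$ and to each component of $(Z^\rho)_{hC}\to BC$. Evaluation then gives a map of fibration sequences
$$
\xymatrix@C=1.4em{
(Z^\rho)\pc\ar[r]\ar[d] & ((Z^\rho)_{hC})\pc\ar[r]\ar[d] & BC\pc\ar[d]\\
(Z\pc)^{hP}\ar[r] & \Map(BP,(Z_{hG})\pc)_{(\rho)}\ar[r] & \Map(BP,BG\pc)_{\rho}\,.
}
$$
Here $P$ acts on $Z$ through $\rho$, the subscript $\rho$ denotes the component of $B\rho$, and $(\rho)$ denotes its preimage. The right vertical map is an equivalence by (2). The left one is obtained by completing the inclusion $BP\times Z^\rho\to Z_{hP}$ fibrewise over $BP$, so it is the map in (3). By \cite{Il}, $Z$ has the $P$-homotopy type of a finite $P$-CW complex, so this map is also an equivalence. Hence the middle map is an equivalence. The result follows from (2) and \eqref{dictionary}, by taking the union over $\rho\in\Rep(P,G)$.
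\end{proof}

For groups, the following consequence is Mislin's theorem \cite{Mi}.

\begin{cor}\label{mislin}
Suppose that a homomorphism $\locm\to\locn$ of finite partial groups induces an isomorphism in mod $p$ cohomology. Then so does $\Map(BP,\locm)\to\Map(BP,\locn)$, for every finite $p$-group $P$. In particular, it induces a bijection on homomorphisms from $P$, up to chains of conjugations.
\end{cor}

\begin{proof}
A map is a mod $p$ homology equivalence if and only if its $p$-completion is a weak equivalence \cite[I.5.5]{BK}. Apply this on both sides of Theorem~\ref{maps}.
\end{proof}

Finally, consider an extension $\locm\to\loce\xrightarrow{\tau}BP$, with $P$ a finite $p$-group. As in \cite[Definition 5.4]{BG}, let $\mathfrak{X}(\tau)$ be the set of sections of $\tau$, modulo chains of homotopies between sections. By (1), there is a fibration $|\locm|\pc\to|\loce|\pc\to BP$. We denote its space of sections by $(|\locm|\pc)^{hP}$.

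\begin{cor}\label{sections}
The natural map $\mathfrak{X}(\tau)\to\pi_0\bigl((|\locm|\pc)^{hP}\bigr)$ is a bijection. In particular, for every action of $P$ on $\locm$,
$$
H^1(P;\locm)\cong\pi_0\bigl((|\locm|\pc)^{hP}\bigr).
$$
\end{cor}

\begin{proof}
By \cite[Lemma 5.6]{BG}, two sections that are joined by a chain of homotopies through homomorphisms are also joined by a chain through sections. So $\mathfrak{X}(\tau)$ injects into $\pi_0\Map(BP,\loce)$. Its image is the set of classes $[f]$ with $\tau f$ homotopic to the identity. Indeed, in that case $\tau f$ is an inner automorphism $c$ of $P$, and $fc^{-1}$ is a section homotopic to $f$.

Homotopic sections of a fibration are vertically homotopic. So $\pi_0((|\locm|\pc)^{hP})$ is likewise the set of classes in $[BP,|\loce|\pc]$ that lie over the class of the identity. Theorem~\ref{maps}, applied to $\loce$, identifies these two sets. For the semidirect product $\locm\rtimes BP$, we have $\mathfrak{X}(\tau)\cong H^1(P;\locm)$ by \cite[Theorem 5.9]{BG}.
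\end{proof}

\end{document}
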